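\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{An elementary finiteness proof for hyperelliptic Atkin--Lehner quotients of Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
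We give a short proof of the finiteness theorem of Assaf and Hashimoto: only finitely many Atkin--Lehner quotients $X_0(D,N)/W$ are hyperelliptic. The proof compares the critical points of a function with those of one Hecke translate. It takes place on Riemann surfaces and needs no integral models, supersingular points or spectral theory. It is effective, and applies unchanged to quotients of any bounded gonality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Let $D \ge 1$ be the discriminant of an indefinite quaternion algebra over $\Q$, and let $N \ge 1$ be prime to $D$. An Eichler order of level $N$ determines a Shimura curve $X_0(D,N)$ and a group $W_0(D,N)$ of Atkin--Lehner involutions. Assaf and Hashimoto \cite{AH} study which quotients $X_0(D,N)/W$, for $W \le W_0(D,N)$, are geometrically hyperelliptic. Their work rests on the theorem that there are only finitely many \cite[Theorem 1.2.1]{AH}.

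We know of two earlier routes to this theorem. The one taken in \cite{AH} goes back to Ogg \cite{Ogg74,Ogg83}, and was used for quotients of modular curves in \cite{HH,FH}. It shows that the reduction modulo $p$ has too many points over $\F_{p^2}$ to be a double cover of a line. This requires an integral model, the description of its supersingular points and their field of definition, Eichler's class number formula, and the specialization and descent of gonality.

The second route is Abramovich's gonality bound \cite{Abr}, which Padurariu and Saia \cite{PS} apply to quotients of low genus. Qiu \cite{Qiu} uses the same method to prove finiteness for all congruence Shimura curves of bounded gonality. The deduction from the bound is quick, but the bound depends on the Li--Yau inequality, a spectral gap of Selberg type and, for $D>1$, the Jacquet--Langlands correspondence.

This paper shows that neither set of tools is needed. The only facts about Shimura curves that we use are the formula for their area and the form of strong approximation that underlies the definition of the Hecke correspondence $T_p$.

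\subsection{Results}
Let $\varphi$ be Euler's function, and put $\psi(N) = N\prod_{\ell \mid N}(1+1/\ell)$, with $\ell$ prime. Gonality always means gonality over $\C$.

\begin{theorem}\label{thm:bound}
Suppose that $X_0(D,N)/W$ has a map of degree $d \ge 1$ to $\P^1$ over $\C$. Then for every prime $p \nmid DN$,
\[
\varphi(D)\psi(N) < 12\,(p+7)\,d^2\cdot \#W .
\]
\end{theorem}

The following consequence contains \cite[Theorems 1.2.1 and 2.2.6]{AH}. It includes the case $D=1$, and $N$ need not be squarefree.

\begin{theorem}\label{thm:finite}
For each $d$, there are only finitely many triples $(D,N,W)$ for which $X_0(D,N)/W$ has gonality at most $d$. If the gonality is at most $2$, and in particular if the curve is geometrically hyperelliptic, then $DN < 10^6$.
\end{theorem}

After proving finiteness, Assaf and Hashimoto test the remaining curves by computer. The resulting lists, which they present as their main result, place the number of hyperelliptic quotients between $3423$ and $4207$ \cite[Theorem 1.2.2]{AH}. What we reprove is the finiteness theorem. We do not reprove or simplify that enumeration.

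\subsection{Overall strategy}
Let $f$ be a function of degree $d$ on $X = X_0(D,N)/W$, and let $\pi,\pi' : Y \to X$ be the two maps defining $T_p$. We compare $x = f\circ\pi$ with $y = f\circ \pi'$. For $D=1$ these are $f(z)$ and $f(pz)$.

By Riemann--Hurwitz, the number of critical points of $f$, suitably weighted, grows with the area of $X$. We split $Y$ into two sets, with $\pi$ injective on one and $\pi'$ injective on the other. It follows that much of the ramification of $x$ is not shared by $y$. On the other hand, differentiating the polynomial relation between $x$ and $y$ bounds the unshared ramification in terms of $d$ and $p$ alone. So the area is bounded.

Both steps have classical sources. The splitting amounts to orienting the Bruhat--Tits tree \cite{Serre} towards a point, as in Drinfeld's reduction map on the $p$-adic upper half-plane and in Kohel's isogeny volcanoes \cite{Kohel}. A qualitative relative is Krishnamoorthy's theorem that, in characteristic zero, an \'etale correspondence of projective curves without a core has no finite orbit \cite{Kri}. The upper bound is the polar curve argument behind Pl\"ucker's formula for the class of a plane curve. We have not seen these ideas combined to bound gonality.

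\subsection{Overview of paper}
Section~\ref{sec:hecke} constructs $Y$ and its splitting. Section~\ref{sec:reduction} proves the two bounds and deduces the theorems. Section~\ref{sec:discussion} compares our constants with the earlier ones.

\section{The Hecke correspondence}\label{sec:hecke}

\subsection{Notation}
Let $B$ be the quaternion algebra of discriminant $D$ and $\calO \subset B$ an Eichler order of level $N$. Write $B^+$ for the group of elements of positive reduced norm, and $\calO^1$ for the elements of $\calO$ of reduced norm $1$. Fix $\iota_\infty : B\otimes\R \simeq M_2(\R)$, taking the obvious map when $B = M_2(\Q)$. Let $\calH^*$ be the upper half-plane, with $\P^1(\Q)$ adjoined if $D=1$. Then $B^+/\Q^\times$ acts faithfully on $\calH^*$.

For a prime $\ell$, the group $N_{B_\ell^\times}(\calO_\ell)/\Q_\ell^\times\calO_\ell^\times$ has order $2$ if $\ell \mid DN$ and is trivial otherwise. The product of these groups is $W_0(D,N)$. For $W \le W_0(D,N)$, let $\Gamma \subset B^+/\Q^\times$ consist of the elements that normalize every $\calO_\ell$ and whose class lies in $W$. It contains $\calO^1/\{\pm1\}$ with index $\#W$, and the Riemann surface of $X_0(D,N)/W$ is
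\[
X = \Gamma\backslash\calH^* .
\]
Let $g$ be its genus. For $Q \in X$ represented by $z$, let $m(Q)$ be the order of the stabilizer $\Gamma_z$, with $1/m(Q)=0$ at a cusp. We write $e_h(P)$ for the ramification index of a map $h$ at a point $P$.

We use two textbook facts.

\smallskip\noindent
\emph{Area formula} (\cite[Theorem 2.20]{Shimura}, \cite[\S 39.1]{Voight}). The hyperbolic area of $X$, divided by $2\pi$, is
\begin{equation}\label{eq:area}
A := 2g-2+\sum_{Q\in X}\Bigl(1-\frac1{m(Q)}\Bigr) = \frac{\varphi(D)\psi(N)}{6\cdot\#W}.
\end{equation}

\noindent
\emph{Strong approximation} (\cite[Chapter III, \S\S 4--5]{Vig}, \cite[Chapter 28]{Voight}). Let $p \nmid DN$ be prime, and fix $\iota_p : \calO_p \simeq M_2(\Z_p)$. Then $\calO^1 \to \SL_2(\F_p)$ is surjective, and $\calO$ contains an element of reduced norm $p$.

\subsection{The two projections}
Fix $p \nmid DN$ and $\iota_p$ as above, and write $\gamma_p \in \PGL_2(\Q_p)$ for the image of $\gamma\in B^+/\Q^\times$. Choose $\alpha \in \calO$ of reduced norm $p$. The matrix $\iota_p(\alpha)$ is singular modulo $p$. After multiplying $\alpha$ on the right by an element of $\calO^1$, we may assume that its first column is divisible by $p$. Then
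\[
\iota_p(\alpha) \in \SL_2(\Z_p)\,\delta, \qquad \delta = \diag(p,1).
\]
Put
\[
\Gamma' = \alpha^{-1}\Gamma\alpha, \qquad \Delta = \Gamma\cap\Gamma', \qquad Y = \Delta\backslash\calH^* .
\]

Since $\alpha \in \calO_\ell^\times$ for all $\ell \ne p$, the groups $\Gamma$ and $\Gamma'$ are defined by the same conditions away from $p$. At $p$, the condition is $\gamma_p \in \PGL_2(\Z_p)$ for $\Gamma$ and $\delta\gamma_p\delta^{-1} \in \PGL_2(\Z_p)$ for $\Gamma'$. Reducing these matrices gives an action of each group on $\P^1(\overline{\F}_p)$. From
\[
\delta\begin{pmatrix} a_{11}&a_{12}\\ a_{21}&a_{22}\end{pmatrix}\delta^{-1}
= \begin{pmatrix} a_{11}&pa_{12}\\ a_{21}/p&a_{22}\end{pmatrix}
\]
we read off that
\begin{equation}\label{eq:stab}
\Delta = \{\gamma\in\Gamma : \gamma_p \bmod p \text{ fixes } \infty\}
= \{\gamma\in\Gamma' : \delta\gamma_p\delta^{-1} \bmod p \text{ fixes } 0\}.
\end{equation}
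As $\Gamma$ is transitive on $\P^1(\F_p)$, we have $[\Gamma:\Delta]=p+1$. Conjugate groups have the same covolume, so $[\Gamma':\Delta]=p+1$ as well. Hence $z \mapsto z$ and $z \mapsto \alpha z$ induce two maps of degree $p+1$ between compact connected Riemann surfaces,
\[
\pi,\ \pi' : Y \longrightarrow X .
\]
The second is the projection $Y \to \Gamma'\backslash\calH^*$ followed by the isomorphism with $X$ given by $\alpha$.

If $P\in Y$ is represented by $z$, then $e_\pi(P) = [\Gamma_z:\Delta_z]$ and $e_{\pi'}(P) = [\Gamma'_z:\Delta_z]$, cusps included \cite[\S 1.5]{Shimura}. Writing $m(P) = \#\Delta_z$, we obtain
\begin{equation}\label{eq:orbifold}
\frac{e_\pi(P)}{m(\pi P)} = \frac1{m(P)} = \frac{e_{\pi'}(P)}{m(\pi' P)},
\end{equation}
where all three terms are $0$ at a cusp.

\subsection{Splitting the correspondence}
The sets in the next proposition are not required to have any topological regularity, since we will only take finite sums over them.

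\begin{proposition}\label{prop:split}
There is a partition $Y = U \sqcup V$ such that $\pi$ is injective and unramified on $U$, and $\pi'$ is injective and unramified on $V$.
\end{proposition}

\begin{proof}
Fix an isomorphism of abstract fields $\C \simeq \overline{\Q}_p$. It gives an absolute value $|\cdot|_p$ on $\C$ and a reduction map $r:\P^1(\C)\to\P^1(\overline{\F}_p)$, which is equivariant for $\PGL_2(\Z_p)$. Both $\iota_\infty$ and $\iota_p$ now extend to $\C$-algebra isomorphisms $B\otimes\C \simeq M_2(\C)$, and these are conjugate by the Skolem--Noether theorem. So there is a M\"obius transformation $t$ with
\[
t(\gamma z) = \gamma_p\, t(z) \qquad (\gamma \in B^+/\Q^\times,\ z\in\calH^*).
\]
Thus $z\mapsto r(t(z))$ is $\Gamma$-equivariant, and $z \mapsto r(\delta\, t(z)) = r(p\,t(z))$ is $\Gamma'$-equivariant. Define
\[
\widetilde U = \{z \in\calH^* : r(t(z)) = \infty\}, \qquad \widetilde V = \calH^*\setminus\widetilde U .
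\]
By \eqref{eq:stab}, both sets are stable under $\Delta$. Let $U$ and $V$ be their images in $Y$.

Suppose that $\gamma\in\Gamma$ carries a point of $\widetilde U$ into $\widetilde U$. Then $\gamma_p \bmod p$ fixes $\infty$, so $\gamma\in\Delta$. This shows that $\pi$ is injective on $U$. It also shows that $\Gamma_z=\Delta_z$ for $z \in \widetilde U$, so $\pi$ is unramified on $U$.

For $z\in\widetilde V$ we have $|t(z)|_p\le1$, and hence $r(p\,t(z))=0$. If $\gamma\in\Gamma'$ carries a point of $\widetilde V$ into $\widetilde V$, then $\delta\gamma_p\delta^{-1} \bmod p$ fixes $0$, so again $\gamma\in\Delta$. As before, $\pi'$ is injective and unramified on $V$.
\end{proof}

\begin{example}
For $D=N=1$ we can take $\alpha=\delta$ and $t(z)=z$. Then $Y=X_0(p)$, and the two maps are $j(z)$ and $j(pz)$. The set $U$ is given by $|z|_p>1$ and contains the cusp $\infty$, where $j(z)$ has a simple pole. The set $V$ contains the cusp $0$, where $j(pz)$ has a simple pole.
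\end{example}

\section{Reduction to a finite problem}\label{sec:reduction}

\subsection{Lower and upper bounds}
For nonconstant meromorphic functions $x,y$ on $Y$, we measure the ramification of $x$ that is not shared by $y$ with the finite sum
\[
E(x,y) = \sum_{P\in Y}\max\bigl(e_x(P)-e_y(P),\,0\bigr).
\]
The lower bound comes from the splitting.

\begin{lemma}\label{lem:lower}
Let $f : X\to\P^1$ have degree $d \ge 1$, and put $x=f\circ\pi$ and $y=f\circ\pi'$. Then
\[
E(x,y)\ge(p-1)(A+2d).
\]
\end{lemma}

\begin{proof}
Give each $Q\in X$ the weight
\[
\rho(Q) = e_f(Q)-\frac1{m(Q)} = \bigl(e_f(Q)-1\bigr)+\Bigl(1-\frac1{m(Q)}\Bigr).
\]
The weights are nonnegative and almost all zero. By Riemann--Hurwitz and \eqref{eq:area}, their sum is $R = A+2d$. Pull them back to $Y$ by setting
\[
\sigma(P) = e_\pi(P)\rho(\pi P), \qquad \sigma'(P) = e_{\pi'}(P)\rho(\pi' P).
\]
Then $\sum_Y\sigma = (p+1)R$. Ramification indices multiply under composition, so \eqref{eq:orbifold} gives $\sigma-\sigma' = e_x-e_y$. By Proposition~\ref{prop:split}, we have $\sum_U\sigma\le R$ and $\sum_V\sigma'\le R$. Therefore
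\[
E(x,y) \ge \sum_V(\sigma-\sigma') = \sum_Y\sigma-\sum_U\sigma-\sum_V\sigma' \ge (p-1)R. \qedhere
\]
\end{proof}

The upper bound holds on any compact connected Riemann surface.

\begin{lemma}\label{lem:upper}
If $x,y : Y\to\P^1$ both have degree $n \ge 1$, then $E(x,y)\le 2n^2$.
\end{lemma}

\begin{proof}
Let $S$ be the finite set where $e_x>e_y$. Composing $x$ and $y$ with M\"obius transformations changes neither degrees nor ramification indices, so we may assume that they have no poles in $S$.

Let $F\in\C[u,v]$ be irreducible with $F(x,y)=0$. Up to a factor in $\C(x)$, the polynomial $F(x,v)$ is the minimal polynomial of $y$ over $\C(x)$. Hence $\deg_vF\le[\C(Y):\C(x)] = n$, and the partial derivative $h = F_v(x,y)$ is a nonzero function on $Y$. By symmetry, $\deg_uF\le n$. The polar divisor of $h$ is then at most $n(x)_\infty+n(y)_\infty$, so $h$ has at most $2n^2$ zeros, counted with multiplicity.

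Differentiating $F(x,y)=0$ gives
\[
h\,dy = -F_u(x,y)\,dx .
\]
At $P\in S$ the function $F_u(x,y)$ is holomorphic, while $dx$ and $dy$ vanish to orders $e_x(P)-1$ and $e_y(P)-1$. Thus $\ord_P h\ge e_x(P)-e_y(P)$. Summing over $S$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
The functions in Lemma~\ref{lem:lower} have degree $n=d(p+1)$, so the two lemmas give
\[
(p-1)(A+2d)\le 2d^2(p+1)^2 .
\]
Since $(p+1)^2\le(p-1)(p+7)$ for $p\ge2$, we get $A<2(p+7)d^2$. Now substitute \eqref{eq:area}.
\end{proof}

\begin{example}
Let $D=6$ and let $N>5$ be prime, so that $\#W\le 8$. If $X_0(6,N)/W$ is hyperelliptic, then taking $p=5$ and $d=2$ gives $2(N+1)<4608$, that is, $N<2303$.
\end{example}

\subsection{Finiteness}
It remains to choose $p$. This step is the usual comparison with a product of the first few primes, as in \cite{HH} and \cite[\S 2.2]{AH}. Let $p_1<p_2<\cdots$ be the primes.

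\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Suppose that $X_0(D,N)/W$ has gonality at most $d$. Let $M=DN$ have $\omega$ distinct prime factors. Some prime $p\le p_{\omega+1}$ does not divide $M$. Since $\#W\le2^\omega$ and $\varphi(M)\le\varphi(D)\psi(N)$, Theorem~\ref{thm:bound} gives
\begin{equation}\label{eq:primes}
\prod_{i=1}^{\omega}\frac{p_i-1}{2}\ \le\ \frac{\varphi(M)}{2^\omega}\ <\ 12\,(p_{\omega+1}+7)\,d^2 .
\end{equation}
In particular $c_\omega<12d^2$, where
\[
c_k = \frac1{p_{k+1}+7}\prod_{i=1}^k\frac{p_i-1}2 .
\]
We have $c_8 = 6480/30=216$. For $k\ge8$, Bertrand's postulate $p_{k+2}<2p_{k+1}$ gives $c_{k+1}/c_k>(p_{k+1}-1)/4>5$. So $\omega$ is bounded in terms of $d$. Then \eqref{eq:primes} bounds $\varphi(M)$, and hence also $M\le2^\omega\varphi(M)$. Each $M$ comes from only finitely many triples $(D,N,W)$, which proves the first assertion.

For $d=2$ we have $c_\omega<48<c_8$, so $\omega\le7$ and $p_{\omega+1}\le19$. Now \eqref{eq:primes} gives $\varphi(M)<2^7\cdot48\cdot26=159744$. Moreover,
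\[
\frac{M}{\varphi(M)}\le\prod_{i=1}^7\frac{p_i}{p_i-1}=\frac{510510}{92160}<6 .
\]
Therefore $M<10^6$.
\end{proof}

\section{Discussion}\label{sec:discussion}

The earlier methods give better constants. For $d=2$, Theorem~\ref{thm:bound} bounds $\varphi(D)\psi(N)/\#W$ by $48(p+7)$. Counting supersingular points at the same prime gives $24(p^2+1)/(p-1)$, which is smaller by a factor between $2$ and $4$. An enumeration starting from our inequality would therefore have more candidates to test than the one in \cite{AH}, and we have not carried it out. For large $d$, our bound on the area is quadratic in $d$ and depends on $p$, whereas the bound in \cite{Abr} is linear in $d$ with an absolute constant. Neither loss affects finiteness.

\end{document}
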